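\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\thin}{thin}
\DeclareMathOperator{\pthin}{pthin}
\DeclareMathOperator{\ithin}{ithin}
\newcommand{\calV}{\mathcal{V}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Hardness of recognizing graphs of bounded thinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-thin if its vertices can be ordered and partitioned into $k$ classes so that, whenever $r<s<t$ and $r,s$ lie in one class, an edge $rt$ forces the edge $st$. The $1$-thin graphs are the interval graphs. Many NP-hard problems become tractable on $k$-thin graphs once such an order and partition are given, but the complexity of finding them has been open for every fixed $k\ge 2$.

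We prove that recognizing $k$-thin graphs is NP-complete for every fixed $k\ge 2$, whether or not the partition is prescribed. We also prove that recognizing proper $k$-thin graphs is NP-complete for every fixed $k\ge 6$.

The hardness persists under approximation: unless $\mathrm{P}=\mathrm{NP}$, no XP algorithm finds a representation with $O(k^{1.16})$ classes for every $k$-thin graph. One of our lemmas builds on an idea that Jaffke, Kwon, and Telle used for reflexive intersection digraphs, namely to sort the vertices by a point common to the sets representing them.
\end{abstract}

\section{Introduction}

A graph is an \emph{interval graph} if it is the intersection graph of intervals on a line. Equivalently, its vertices can be ordered so that for all $r<s<t$, if $rt$ is an edge then so is $st$. Mannino, Oriolo, Ricci, and Chandran~\cite{MORC} relaxed this condition in their work on frequency assignment. They call a graph \emph{$k$-thin} if it has a vertex order and a partition into at most $k$ classes such that the implication holds whenever $r$ and $s$ are in the same class. The least such $k$ is the \emph{thinness} of the graph. Bonomo and de Estrada~\cite{BE} introduced \emph{proper $k$-thin} graphs, where the reverse order has to satisfy the condition as well; these generalize proper interval graphs. In \emph{independent $k$-thin} graphs~\cite{Products}, the classes have to be independent sets.

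\textsc{Maximum Weight Independent Set}~\cite{MORC} and a large family of list matrix partition problems with cardinality constraints~\cite{BE} can be solved in polynomial time on $k$-thin graphs for fixed $k$. These algorithms take the order and the partition as part of the input. Bonomo and de Estrada~\cite{BE} asked for the complexity of computing thinness and proper thinness, and of deciding whether they are at most a fixed $k$. They showed that a best partition for a given order can be found in polynomial time. They also showed that finding an order for a given partition is NP-complete when the number of classes is unbounded, and left open the case of a fixed number of classes.

Shitov~\cite{Shitov} later proved that recognizing $k$-thin graphs is NP-complete when $k$ is part of the input. This leaves room for a polynomial-time algorithm for each fixed $k$, which is all that the applications need. The case $k=2$ has received particular attention. Bonomo-Braberman and Brito~\cite{BB} characterized $2$-thin and proper $2$-thin graphs by rectangle models and by forbidden ordered patterns, and proper $2$-thinness was very recently shown to be decidable in linear time on trivially perfect graphs~\cite{RBB}. To our knowledge, recognition on general graphs has remained open for every fixed $k\ge 2$, and no hardness result was known for proper thinness even with $k$ in the input.

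We settle the question for thinness at every value of $k$, and for the two variants at all but a few values.

\begin{theorem}\label{thm:main}
The following problems are NP-complete.
\begin{enumerate}
\item Recognizing $k$-thin graphs, for every fixed $k\ge 2$. The same holds if a partition into $k$ classes is prescribed and only the order is sought.
\item Recognizing independent $k$-thin graphs, for every fixed $k\ge 4$.
\item Recognizing proper $k$-thin graphs, for every fixed $k\ge 6$.
\end{enumerate}
\end{theorem}

Interval graphs can be recognized in linear time~\cite{BL}, so the bound in (i) is best possible unless $\mathrm{P}=\mathrm{NP}$. One might still hope for an XP algorithm that loses a constant factor in the number of classes. We rule this out too.

\begin{theorem}\label{thm:approx}
For every fixed $j\ge 1$, it is NP-hard to distinguish graphs of thinness at most $4^j$ from graphs of thinness greater than $\frac34\cdot 5^j$. Consequently, unless $\mathrm{P}=\mathrm{NP}$, no algorithm finds a representation with $O(k^{1.16})$ classes for every $k$-thin graph in time polynomial for each fixed $k$.
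\end{theorem}

Thinness is an upper bound on linear mim-width~\cite{BE}. Bergougnoux, Bonnet, and Duron~\cite{BBD} proved that computing linear mim-width is NP-hard at a constant value, and Dupr\'e la Tour, Lafond, and Ndiaye~\cite{DLN} lowered that value to $2$. Since thinness is not bounded by a function of linear mim-width, these statements do not transfer to thinness. Bonnet~\cite{Bonnet} recently excluded polynomial-time constant-factor approximations for pathwidth, mim-width, and several other parameters. There the optimum grows with the input, whereas in Theorem~\ref{thm:approx} it is a constant.

Lemma~\ref{lem:double} draws on the work of Jaffke, Kwon, and Telle~\cite{JKT} on intersection digraphs, which does not consider thinness. There, a vertex $v$ is represented by two sets $S_v$ and $T_v$. If the representation is \emph{reflexive}, meaning that $S_v\cap T_v\neq\emptyset$ for all $v$, they pick a point $\alpha_v\in S_v\cap T_v$ and sort the vertices by these points. They then bound the induced matchings across each cut, one direction at a time. We call $\alpha_v$ an \emph{anchor}. A $k$-thin graph has a structure of the same kind: the earlier neighbors of a vertex are described by $k$ intervals, one for each class, which all end at the position of that vertex. We call this position an anchor too. Our reductions work as follows.

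\medskip
((i). $k$-thin graphs) We take two interval graphs, one for the positive and one for the negative clauses of a formula. Each clause has a vertex with three possible anchors, which its own interval graph cannot tell apart. The edges between the two graphs ensure that, within the stretch of one variable, only one of the two graphs can use such an anchor. A bound on induced matchings across cuts then lets us force the partition.

\medskip
((ii). Independent $k$-thin graphs) We replace each vertex $v$ by two adjacent vertices $S_v$ and $T_v$. As in~\cite{JKT}, reflexivity provides an anchor for each pair, and sorting by anchors recovers a usable order of the original graph. Theorem~\ref{thm:approx} follows by taking lexicographic powers of these instances, where we anchor a whole copy of a factor at one of its vertices.

\medskip
((iii). Proper $k$-thin graphs) Nested intervals are no longer available within a class. Instead, we use vertices that can be anchored near the left end of their interval in one class, or near the right end in another. They carry truth values over long distances.

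\medskip
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:thin} defines the parameters and develops the general tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:hard}, and Theorem~\ref{thm:approx} in Section~\ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\ldots,n\}$.

\paragraph*{Graphs.}
Graphs are finite, simple, and undirected. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A vertex set is \emph{connected} if it induces a connected subgraph. We denote by $O_k$ the complement of a perfect matching on $2k$ vertices. Its $k$ non-adjacent pairs are its \emph{parts}.

\paragraph*{Layouts.}
A \emph{layout} of a graph $G$ is a pair $(<,\calV)$ of a linear order and a partition of $V(G)$. The members of $\calV$ are \emph{classes}, and they may be empty. Two vertices in the same class are \emph{classmates}. A \emph{cut} of the order is a partition into a prefix and a suffix. It \emph{splits} a vertex set if both sides meet that set.

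\paragraph*{Formulas.}
A \emph{rectilinear formula} on variables $x_1,\ldots,x_n$ consists of the following data. Each clause has a sign, $+$ or $-$, and three \emph{legs} $\lambda_1<\lambda_2<\lambda_3$, which are multiples of $10$. Its \emph{span} is $[\lambda_1,\lambda_3]$. For any two clauses of the same sign, either their spans are disjoint, or the span of one lies strictly between two consecutive legs of the other. Each leg \emph{belongs} to a variable, and the index of that variable is a non-decreasing function of the leg. A positive clause is satisfied if one of its legs belongs to a true variable. A negative clause is satisfied if one of its legs belongs to a false variable.

\begin{theorem}[de Berg and Khosravi~\cite{dBK}]\label{thm:dbk}
Deciding whether a rectilinear formula is satisfiable is NP-complete.
\end{theorem}

In~\cite{dBK}, the formula comes with a crossing-free drawing. The variables lie on a horizontal line, the positive clauses lie above it, the negative clauses lie below it, and each clause is joined to its at most three variables by vertical segments. Our legs are the horizontal coordinates of these segments, relabeled in an order-preserving way. If a clause has fewer than three segments, we duplicate one of them next to itself.

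\section{Thinness}\label{sec:thin}

\begin{definition}[Thinness]
A layout $(<,\calV)$ of $G$ is \emph{consistent} if for all $r<s<t$ such that $r$ and $s$ are classmates,
\begin{equation}\label{eq:cons}
rt\in E(G)\quad\Longrightarrow\quad st\in E(G).
\end{equation}
It is \emph{strongly consistent} if it is consistent and remains so when the order is reversed. The \emph{thinness} $\thin(G)$ and the \emph{proper thinness} $\pthin(G)$ are the minimum numbers of classes in a consistent and in a strongly consistent layout, respectively. The \emph{independent thinness} $\ithin(G)$ is the minimum number of classes in a consistent layout whose classes are independent sets.
\end{definition}

When $\calV$ is fixed, we speak of a consistent order of $(G,\calV)$. Both kinds of consistency pass to induced subgraphs. The next observation restates the definition.

\begin{observation}\label{obs:basic}
Consider a layout of a graph.
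\begin{enumerate}
\item If it is consistent and $r<s$ are classmates, then every other vertex that is adjacent to $r$ but not to $s$ precedes $s$.
\item If it is strongly consistent and $r<s$ are classmates, then every other vertex that is adjacent to $s$ but not to $r$ comes after $r$.
\item It is strongly consistent if and only if for every edge, each vertex that lies between its ends and is a classmate of one end is adjacent to the other end.
\end{enumerate}
\end{observation}

The following two lemmas are known~\cite{MORC,BE}, and we include their short proofs. The second is the bound on linear mim-width, in the form that we need.

\begin{lemma}\label{lem:octa}
We have $\thin(O_k)=k$. Moreover, every order of $O_k$ is strongly consistent with the partition into parts.
\end{lemma}
\begin{proof}
The second statement holds because every vertex is adjacent to all vertices outside its part. For the lower bound, fix an order, and let $r<s$ be the earlier vertices of two different parts. The other vertex of the part of $s$ comes after $s$, and is adjacent to $r$ but not to $s$. So the earlier vertices of the $k$ parts lie in distinct classes.
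\end{proof}

\begin{lemma}\label{lem:cut}
In a consistent layout with $k$ classes, a cut splits at most $k$ members of any family of pairwise anticomplete connected sets.
\end{lemma}
\begin{proof}
From each split set, take an edge crossing the cut. If there are more than $k$ such edges, then two of them, say $rt$ and $st'$, have ends $r<s$ in the prefix that are classmates. Then $r<s<t$, and \eqref{eq:cons} gives an edge $st$ between two of the sets, a contradiction.
\end{proof}

\subsection{The reflexive double}

Our first tool makes the classes independent. It preserves slightly less than consistency.

\begin{definition}[Weak consistency]
A layout is \emph{weakly consistent} if \eqref{eq:cons} holds for all $r<s<t$ such that either $r,s,t$ lie in one class, or $r$ and $s$ are non-adjacent classmates.
\end{definition}

\begin{definition}[Reflexive double]
The \emph{reflexive double} $D(G)$ of a graph $G$ is the bipartite graph with two vertices $S_v$ and $T_v$ for each $v\in V(G)$, in which $S_uT_v$ is an edge if and only if $u=v$ or $uv\in E(G)$. For a partition $\calV$ of $V(G)$, the partition $D(\calV)$ consists of the sets $\{S_v:v\in X\}$ and $\{T_v:v\in X\}$ for $X\in\calV$.
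\end{definition}

The classes of $D(\calV)$ are independent. In part (ii) below we follow~\cite{JKT}. If we view the positions of $S_v$ and $T_v$ as the right endpoints of two intersecting intervals, then the earlier position is a point common to both.

\begin{lemma}\label{lem:double}
Let $\calV$ be a partition of the vertices of a graph $G$.
\begin{enumerate}
\item If $(G,\calV)$ has a consistent order, then so does $(D(G),D(\calV))$.
\item If $(D(G),D(\calV))$ has a consistent order, then $(G,\calV)$ has a weakly consistent order.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), replace each $v$ in the order by $S_v,T_v$. Consider three increasing vertices of $D(G)$, where the first two are classmates and the first and third are adjacent. They are copies of vertices $r<s\le t$ of $G$, where $r,s$ are classmates and $rt\in E(G)$. Hence $s=t$ or $st\in E(G)$. The second and third vertices lie on opposite sides of $D(G)$, so they are adjacent.

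For (ii), let the anchor $\alpha_v$ be the earlier of $S_v$ and $T_v$, and sort $V(G)$ by anchors. Suppose that $\alpha_r<\alpha_s<\alpha_t$, where $r,s$ are classmates, $rt\in E(G)$, and $st\notin E(G)$. By symmetry, assume that $\alpha_r=S_r$. Then $S_r<S_s$, and $T_t$ is adjacent to $S_r$ but not to $S_s$. So $T_t<S_s$ by Observation~\ref{obs:basic}(i). Since $\alpha_s<\alpha_t$, it follows that
\[
\alpha_s=T_s<T_t<S_s .
\]
There are two cases to exclude.

\medskip
(Case 1. $t$ is a classmate of $s$.) Then $T_s$ and $T_t$ are classmates, and the edge $T_sS_s$ forces the edge $T_tS_s$. This contradicts $st\notin E(G)$.

\medskip
(Case 2. $rs\notin E(G)$.) The vertex $S_t$ comes after $T_s$, and is adjacent to $T_r$ but not to $T_s$. Therefore $T_s<T_r$. Observation~\ref{obs:basic}(i) for the classmates $T_s<T_r$ gives $S_s<T_r$. For the classmates $S_r<S_s$ it gives $T_r<S_s$, a contradiction.
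\end{proof}

\subsection{Prescribing the partition}

We show that a partition can be forced without increasing the number of classes.

\begin{lemma}\label{lem:force}
Fix $k\ge 2$. Given a graph $G$ and a partition $\calV$ of $V(G)$ into $k$ classes, one can construct in polynomial time a graph $G^*$ with the following properties.
\begin{enumerate}
\item If $(G,\calV)$ has a consistent order, then $\thin(G^*)\le k$. If in addition the classes of $\calV$ are independent, then $\ithin(G^*)\le k$.
\item If $\thin(G^*)\le k$, then $(G,\calV)$ has a consistent order.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with graphs in which each vertex has a \emph{type} in $[k]$. The types of $G$ are given by $\calV$, and those of $O_k$ by its parts. To \emph{cap} such a graph means to add a clique $c_1,\ldots,c_k$, where $c_i$ has type $i+1$ modulo $k$, and its neighbors among the old vertices are those of type $i$.

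A capped graph is connected. If each type is an independent set, then this remains true after capping. An order that is consistent with the partition into types remains so when we append $c_1,\ldots,c_k$. Indeed, let $r<s<c_i$ with $r,s$ of the same type. Either $s$ is new, and hence adjacent to $c_i$, or both $r$ and $s$ are old and have the same adjacency to $c_i$.

Let $G'$ be obtained by capping the disjoint union of $G$ and $O_k$. Then $G'$ is connected and contains all types, and $\thin(G')\ge k$ by Lemma~\ref{lem:octa}. Let $G^*$ be obtained by capping the disjoint union of $k(2k+1)+1$ copies of $G'$. From now on, $c_1,\ldots,c_k$ are the vertices added in this last step. Consistent orders of graphs can be concatenated to a consistent order of their disjoint union, so (i) follows.

For (ii), fix a consistent layout of $G^*$ with $k$ classes. We claim that for each $i$, at most $2k+1$ copies of $G'$ have a vertex after $c_i$.

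By Lemma~\ref{lem:cut}, at most $k$ copies have vertices on both sides of $c_i$. Consider a copy lying entirely after $c_i$. It meets the class of $c_i$, because $\thin(G')\ge k$. Let $s$ be the first classmate of $c_i$ after $c_i$ that belongs to any copy. Our copy does not lie entirely before $s$. Nor does it lie entirely after $s$: it contains a neighbor of $c_i$, which would be adjacent to $s$ by \eqref{eq:cons}, although $s$ would be in another copy. So our copy contains $s$ or has vertices on both sides of $s$. By Lemma~\ref{lem:cut}, there are at most $k+1$ such copies, which proves the claim.

Hence some copy precedes all of $c_1,\ldots,c_k$. Let $r<s$ be vertices of this copy with different types, and let $i$ be the type of $r$. Then $c_i$ is adjacent to $r$ but not to $s$, so $r$ and $s$ are not classmates. All $k$ types occur in the copy, so its classes are exactly its types. Restricting the order to $G$ gives (ii).
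\end{proof}

For proper thinness, we spend one additional class. We also need to prescribe the partition only in part.

\begin{lemma}\label{lem:pforce}
Fix positive integers $k_1,\ldots,k_g$, and let $k=1+k_1+\cdots+k_g$. Let $G$ be a connected graph with a vertex partition $(W_1,\ldots,W_g)$ such that $\thin(G[W_i])\ge k_i$ for all $i$. One can construct in polynomial time a graph $G^*$ such that $\pthin(G^*)\le k$ if and only if $G$ has a strongly consistent layout in which each $W_i$ is a union of $k_i$ classes.
\end{lemma}
\begin{proof}
Take $2gk^2+3$ disjoint copies of $G$. Call their vertices \emph{old}, and give type $i$ to those coming from $W_i$. To obtain $G^*$, add pairwise non-adjacent vertices $c_1,\ldots,c_g$, where $c_i$ is adjacent to the old vertices of type at most $i$.

Suppose that $G$ has a layout as in the statement. Concatenate its copies, merge corresponding classes, and append $c_g,\ldots,c_1$ as one new class. Consider an edge $vc_i$. Every classmate of $v$ has the type of $v$ and is adjacent to $c_i$. Every earlier classmate of $c_i$ is adjacent to $v$. So the layout is strongly consistent by Observation~\ref{obs:basic}(iii).

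Conversely, fix a strongly consistent layout of $G^*$ with $k$ classes. The vertex $c_g$ is adjacent to all old vertices. Thus an old classmate of $c_g$ that comes after $c_g$ is adjacent to all later old vertices, and so lies in the same copy as the last old vertex. Symmetrically, an old classmate that precedes $c_g$ lies in the same copy as the first old vertex. Hence at most two copies meet the class of $c_g$.

Let $r<s<t$ be old vertices of one class, and suppose that $c_i$ is adjacent to $r$ and $t$. Then $s$ lies between the ends of $rc_i$ or of $c_it$, so $c_i$ is adjacent to $s$. Therefore, along the old vertices of a class, adjacency to each $c_i$ changes at most twice, and the type changes at most $2g$ times. For each change of type in each class, choose a cut separating the two vertices involved. These at most $2gk$ cuts split at most $2gk^2$ copies, by Lemma~\ref{lem:cut}.

So some copy avoids the class of $c_g$ and is split by none of these cuts. It uses at most $k-1$ classes, and within it classmates have the same type. Type $i$ needs at least $k_i$ classes, and hence uses exactly $k_i$.
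\end{proof}

\section{Hardness of recognition}\label{sec:hard}

A layout can be checked in polynomial time, so all problems in Theorem~\ref{thm:main} are in NP. We prove hardness for its three parts in turn.

\subsection{$k$-thin graphs}

\begin{proposition}\label{prop:base}
Given a rectilinear formula $\varphi$, one can construct in polynomial time a graph $G$ with a vertex partition $\calV=(V^+,V^-)$ such that the following hold.
\begin{enumerate}
\item If $\varphi$ is satisfiable, then $(G,\calV)$ has a consistent order.
\item If $(G,\calV)$ has a weakly consistent order, then $\varphi$ is satisfiable.
\end{enumerate}
\end{proposition}
\begin{proof}
For each clause $C$ with sign $\sigma$ and legs $\lambda_1<\lambda_2<\lambda_3$, we put ten vertices into $V^\sigma$. Nine of them are \emph{fixed}. Each fixed vertex has an interval and is attached to a leg, as follows.
\[
\begin{array}{c|llll}
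\text{leg} & \multicolumn{4}{l}{\text{vertices and their intervals}}\\ \hline
\lambda_1 & u_0\colon \{\lambda_1-2\} & v_0\colon [\lambda_1-2,\lambda_1-1] & u_1\colon \{\lambda_1+1\} & \\
\lambda_2 & v_1\colon [\lambda_1+1,\lambda_2-1] & u_2\colon \{\lambda_2+1\} & & \\
\lambda_3 & v_2\colon [\lambda_2+1,\lambda_3-1] & w\colon [\lambda_1-1,\lambda_3+1] & u_3\colon [\lambda_3+1,\lambda_3+2] & v_3\colon [\lambda_3+2,\lambda_3+3]
\end{array}
\]
The tenth vertex $y_C$ has the one-point interval $\{\lambda_1\}$. Two vertices of $V^\sigma$ are adjacent if and only if their intervals intersect. Let $M_i^\sigma$ be the set of fixed vertices of $V^\sigma$ attached to legs that belong to $x_i$. For each $i\in[n]$, we add all edges between $M_i^+$ and $M_i^-$. There are no other edges.

The graph does not change if we move the point of $y_C$ to another leg of $C$. Indeed, among the fixed vertices of $C$, the interval of $w$ contains all three legs, and the other intervals contain none. Let $C'$ be another clause of the same sign. If the span of $C$ lies between two consecutive legs of $C'$, then no interval of $C'$ has an endpoint in that span. Otherwise, no interval of $C'$ contains a leg of $C$.

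\medskip
We first prove (i). Fix a satisfying assignment, and move each $y_C$ to a leg at which $C$ is satisfied. The anchor of a vertex is the right endpoint of its interval; within each $V^\sigma$, the anchors are distinct. Let $L_i^\sigma$ consist of $M_i^\sigma$ and those $y_C\in V^\sigma$ that sit at a leg belonging to $x_i$, sorted by anchors. For $i=1,\ldots,n$, we list
\[
L_i^-,\ L_i^+\quad\text{if $x_i$ is true},\qquad\qquad L_i^+,\ L_i^-\quad\text{if $x_i$ is false}.
\]
In either case, the first of the two lists contains only fixed vertices. Every anchor is within distance $3$ of its leg, so each $V^\sigma$ is sorted by anchors in the resulting order.

Let $r<s<t$, where $r,s\in V^\sigma$ and $rt\in E(G)$. If $t\in V^\sigma$, then the interval of $t$ contains the anchors of $r$ and $t$, and hence that of $s$. If $t\notin V^\sigma$, then $r\in M_i^\sigma$ and $t\in M_i^{-\sigma}$ for some $i$. In this case $L_i^\sigma$ is the first list for $x_i$ and contains $s$, so $s\in M_i^\sigma$. In both cases $st\in E(G)$.

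\medskip
For (ii), fix a weakly consistent order. We use the following fact.
\begin{quote}
($*$) If $X\subseteq V^\sigma$ is connected and $s\in V^\sigma\setminus X$ has no neighbor in $X$, then $s$ does not lie between two vertices of $X$.
\end{quote}
Otherwise, some edge $rt$ of $G[X]$ would satisfy $r<s<t$, contrary to weak consistency. By ($*$), of two anticomplete connected subsets of $V^\sigma$, one entirely precedes the other.

Set $x_i$ to true if and only if $M_i^+\cup M_i^-$ is non-empty and its last vertex is in $V^+$. We show that each clause $C$ is satisfied. Let $\sigma$ be its sign, and write $y=y_C$ and $E_h=\{u_h,v_h\}$ for $0\le h\le 3$. The sets $E_0,E_1,E_2,E_3,\{y\}$ are connected and pairwise anticomplete, so they appear one after another in some order.

The set $E_0$ does not lie between $y$ and $E_3$, because $u_0$ has no neighbor on the path $y\,w\,u_3$. The set $E_3$ does not lie between $y$ and $E_0$, because $v_3$ has no neighbor on the path $y\,w\,v_0$. Thus $y$ lies between $E_0$ and $E_3$. It follows that for some $h\in[3]$, the sets $E_{h-1}$ and $E_h$ are on opposite sides of $y$.

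The vertices $v_{h-1}$ and $u_h$ are both attached to $\lambda_h$. Name them $r$ and $r'$ so that $r<y<r'$, and let $\lambda_h$ belong to $x_i$. Every $t\in M_i^{-\sigma}$ is adjacent to $r$ but not to $y$. As $r$ and $y$ are non-adjacent classmates, weak consistency gives $t<y<r'$. So the last vertex of $M_i^+\cup M_i^-$ is in $V^\sigma$, and $x_i$ satisfies $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A consistent order is weakly consistent. So the pair $(G,\calV)$ of Proposition~\ref{prop:base} has a consistent order if and only if $\varphi$ is satisfiable. Add $k-2$ isolated vertices, each in a new class, which does not affect this equivalence. By Theorem~\ref{thm:dbk}, the problem with a prescribed partition is NP-hard. By Lemma~\ref{lem:force}, so is the recognition of $k$-thin graphs.
\end{proof}

\subsection{Independent $k$-thin graphs}

Since $\thin(G)\le\ithin(G)$, the next proposition implies Theorem~\ref{thm:main}(ii). We will need its full strength in Section~\ref{sec:approx}.

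\begin{proposition}\label{prop:ind}
Fix $k\ge 4$. Given a rectilinear formula $\varphi$, one can construct in polynomial time a graph $G^*$ such that $\ithin(G^*)\le k$ if $\varphi$ is satisfiable, and $\thin(G^*)\ge k+1$ otherwise.
\end{proposition}
\begin{proof}
Let $(G,\calV)$ be given by Proposition~\ref{prop:base}. The partition $D(\calV)$ of $D(G)$ has four classes, all independent. Add $k-4$ empty classes, and let $G^*$ be the graph that Lemma~\ref{lem:force} builds from $D(G)$ and this partition.

If $\varphi$ is satisfiable, then $(D(G),D(\calV))$ has a consistent order by Lemma~\ref{lem:double}(i), and so $\ithin(G^*)\le k$. Conversely, if $\thin(G^*)\le k$, then $(D(G),D(\calV))$ has a consistent order. By Lemma~\ref{lem:double}(ii), $(G,\calV)$ has a weakly consistent order, and so $\varphi$ is satisfiable.
\end{proof}

\subsection{Proper $k$-thin graphs}

Here we reduce from \textsc{3-Sat} with three distinct variables in each clause. Our gadgets only guarantee that each variable changes its value at most once along the order. We therefore repeat the formula, a device that we take from Lokshtanov, Marx, and Saurabh~\cite{LMS}. The following proposition gives Theorem~\ref{thm:main}(iii).

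\begin{proposition}\label{prop:proper}
Fix $k\ge 6$. Given a $3$-CNF formula $\varphi$ with three distinct variables in each clause, one can construct in polynomial time a graph $G^*$ such that $\pthin(G^*)\le k$ if and only if $\varphi$ is satisfiable.
\end{proposition}
\begin{proof}
Let $\varphi$ have variables $x_1,\ldots,x_n$, where $n\ge 3$, and $m$ clauses. Write down the list of clauses $n+1$ times, and let $N=n(n+1)m$. Divide $[N]$ into \emph{rows} of $n$ consecutive indices, and associate the $j$-th row with the $j$-th clause of the long list. An index $i\in[N]$ \emph{stands for} the variable $x_a$ with $a\equiv i\pmod n$.

We construct a graph $G$. It contains an induced path $p_{-n}\,p_{-n+1}\cdots p_{N+n+1}$ with vertex set $P$. Every other vertex $w$ has a \emph{range} $[\ell(w),\rho(w)]$, and its neighbors in $P$ are the $p_a$ with $a$ in that range. The other vertices form the following sets.
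\begin{itemize}
\item The set $Q$ contains, for each $i\in[N]$, a vertex $q_i$ with range $[i,i]$.
\item The set $A$ contains, for each $i\in[N]$, a vertex $u_i$ with range $[i+1,i+n]$ and a vertex $v_i$ with range $[i-n,i-1]$. Both are adjacent to $q_i$. For each $i\in[N-n]$, it also contains a vertex $z_i$ with range $[i+1,i+n-1]$.
\item The set $B$ contains, for each row $[a,a']$, seven vertices $y,b_1,b_1',b_2,b_2',b_3,b_3'$. The range of $b_1$ is $[a-1,a']$, that of $b_3'$ is $[a,a'+1]$, and that of the other five is $[a,a']$. We add the edges $b_1'b_2$ and $b_2'b_3$. Let $i_1<i_2<i_3$ be the indices of the row that stand for the variables of its clause. For $h\in[3]$, put
\[
(f_h,g_h)=\begin{cases}(u_{i_h},q_{i_h})&\text{if the literal at $i_h$ is positive,}\\ (q_{i_h},v_{i_h})&\text{if it is negative,}\end{cases}
\]
and add the edges $b_hf_h$ and $b_h'g_h$.
\end{itemize}
Finally, we add a copy of $O_2$ to $A$ and, if $k>6$, a set $Z$ inducing $O_{k-6}$. These \emph{padding vertices} have range $[N+n+1,N+n+1]$. There are no other edges.

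The graph $G$ is connected. By Lemma~\ref{lem:octa}, we may apply Lemma~\ref{lem:pforce} to the sets $P,Q,A,B,Z$ with the numbers $1,1,2,1,k-6$, omitting $Z$ if $k=6$. So it suffices to show that $\varphi$ is satisfiable if and only if $G$ has a strongly consistent layout in which these sets are unions of these numbers of classes.

\medskip
Suppose that $\varphi$ has a satisfying assignment. For $i\in[N]$, let \emph{block $i$} be the sequence
\[
\begin{array}{ll}
v_i,\ p_i,\ z_i,\ u_i,\ q_i & \text{if $i$ stands for a true variable,}\\[2pt]
q_i,\ v_i,\ z_{i-n},\ p_i,\ u_i & \text{if $i$ stands for a false variable,}
\end{array}
\]
where vertices that do not exist are omitted. Each $z_i$ occurs in exactly one block. For each row and each $h\in[3]$, insert $b_h$ into block $i_h$ just before the earlier of $f_h,g_h$, and insert $b_h'$ just after the later one. If the literal at $i_h$ is true, then $f_h$ immediately precedes $g_h$. For one such $h$ in each row, insert $y$ between them.

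The order consists of $p_{-n},\ldots,p_0$, then the blocks $1,\ldots,N$, then the rest of the path, and then the padding vertices. The classes are $P$, $Q$, $B$, the parts of $Z$, and two classes $A_1,A_2$. The class $A_1$ contains all $u_i$, those $z_i$ that lie in block $i$, and one part of $O_2$. The class $A_2$ is the rest of $A$.

We check the condition of Observation~\ref{obs:basic}(iii). It holds for edges between padding vertices by Lemma~\ref{lem:octa}. For the path edges and the edges $b_h'b_{h+1}$, no classmate of the ends lies between them. The same is true for $q_iu_i$, $q_iv_i$, $b_hf_h$, and $b_h'g_h$, as the four possible forms of block $i_h$ show; a block containing no vertex of $B$ is obtained by deleting $b,b',y$.
\[
\begin{array}{l|ll}
 & \text{variable true } (z\in A_1) & \text{variable false } (z\in A_2)\\ \hline
\text{positive literal} & v,\,p,\,z,\,b,\,u,\,(y),\,q,\,b' & b,\,q,\,v,\,z,\,p,\,u,\,b'\\
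\text{negative literal} & b,\,v,\,p,\,z,\,u,\,q,\,b' & b,\,q,\,(y),\,v,\,b',\,z,\,p,\,u
\end{array}
\]

It remains to consider an edge $wp_a$ with $w\notin P$. By construction, the layout has two properties. First, every vertex $s\notin P$ lies after $p_{\ell(s)-1}$, and before $p_{\rho(s)+1}$ if that vertex exists. Second, both $\ell$ and $\rho$ are non-decreasing along every class other than $P$. By the first property, all vertices of $P$ between $w$ and $p_a$ are adjacent to $w$. Let $s$ be a classmate of $w$ with $w<s<p_a$. The first property gives $\ell(s)\le a$, and the second gives $\rho(s)\ge\rho(w)\ge a$. Hence $s$ is adjacent to $p_a$. The case $p_a<s<w$ is symmetric. So the layout is strongly consistent.

\medskip
Conversely, fix a strongly consistent layout in which $P$, $Q$, and $B$ are classes and $A$ is a union of two classes. We discard the padding vertices. A vertex of $P$ lying between the ends of a path edge would be adjacent to both ends. So the path appears monotonically, and after reversing the order if necessary, its indices increase. By Observation~\ref{obs:basic}(i) and (ii), every $w\notin P$ satisfies
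\begin{equation}\label{eq:pin}
p_{\ell(w)-1}<w<p_{\rho(w)+1}.
\end{equation}
Moreover, for classmates $w,w'\notin P$,
\begin{equation}\label{eq:mono}
\ell(w)<\ell(w')\ \text{ or }\ \rho(w)<\rho(w')\quad\Longrightarrow\quad w<w'.
\end{equation}
Indeed, if $\rho(w)<\rho(w')$ and $w'<w$, then $w'<w<p_{\rho(w')}$ by \eqref{eq:pin}, and this triple violates \eqref{eq:cons}. The argument for $\ell$ is symmetric.

Call an index $i\in[N]$ \emph{true} if $p_i<q_i$, and \emph{false} otherwise. We claim that for each $i\in[N-n]$, the index $i$ is true or the index $i+n$ is false.

By \eqref{eq:pin}, we have $q_i<p_{i+1}\le p_{i+n-1}<q_{i+n}$. Since $u_i$ is adjacent to $q_i$ but not to $q_{i+n}$, we get $u_i<q_{i+n}$. If $u_i$ and $v_{i+n}$ were classmates, then \eqref{eq:mono} would give $v_{i+n}<u_i<q_{i+n}$, violating \eqref{eq:cons}. So they lie in different classes. As $A$ has only two classes, $z_i$ is a classmate of one of them.

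\medskip
(Case 1. $z_i$ is a classmate of $u_i$.) Then $p_i<z_i<u_i$ by \eqref{eq:pin} and \eqref{eq:mono}. The vertex $q_i$ is adjacent to $u_i$ but not to $z_i$, so $z_i<q_i$. Thus $i$ is true.

\medskip
(Case 2. $z_i$ is a classmate of $v_{i+n}$.) Then $v_{i+n}<z_i<p_{i+n}$. The vertex $q_{i+n}$ is adjacent to $v_{i+n}$ but not to $z_i$, so $q_{i+n}<z_i$. Thus $i+n$ is false.

\medskip
This proves the claim. Each row defines a truth assignment, and by the claim each variable changes its value at most once from row to row. Hence the assignment is constant throughout one of the $n+1$ repetitions of the clause list. It now suffices to show that the assignment of each row satisfies the clause of that row.

By \eqref{eq:mono}, we have $b_1<y<b_3'$. Let $h$ be minimum with $y<b_h'$. Then $b_h<y$, since otherwise $h>1$ and the triple $b_{h-1}'<y<b_h$ violates \eqref{eq:cons}. The vertex $y$ is adjacent to neither $f_h$ nor $g_h$, so Observation~\ref{obs:basic} gives $f_h<y<g_h$. Write $i=i_h$. If the literal at $i$ is positive, then $p_i<u_i<q_i$ and $i$ is true. If it is negative, then $q_i<v_i<p_i$ and $i$ is false. In both cases the clause is satisfied.
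\end{proof}

\section{Hardness of approximation}\label{sec:approx}

The \emph{lexicographic product} $G\circ H$ consists of a copy $H_v$ of $H$ for each $v\in V(G)$, together with all edges between $H_u$ and $H_v$ for each $uv\in E(G)$. Amplifying a gap with such products is a classical method; see Garey and Johnson~\cite{GJ}. To apply it to Proposition~\ref{prop:ind}, we need an upper and a lower bound on $\thin(G\circ H)$. The upper bound is from~\cite{Products}.

\begin{lemma}\label{lem:upper}
For all graphs $G$ and $H$, we have $\thin(G\circ H)\le\ithin(G)\cdot\thin(H)$.
\end{lemma}
\begin{proof}
Take a consistent layout of $G$ with independent classes and a consistent layout of $H$. Order $G\circ H$ lexicographically, and use the products of classes as classes. Let $r<s<t$ lie in $H_u,H_v,H_w$, respectively, where $r,s$ are classmates and $rt$ is an edge.

If $u=v=w$, then $st$ is an edge by consistency in $H$. If $u=v\ne w$, then $st$ is an edge because $uw\in E(G)$. If $u\neq v$, then $u<v\le w$ and $uw\in E(G)$. The classmates $u$ and $v$ are non-adjacent, so $v\neq w$. Hence $vw\in E(G)$ by consistency in $G$, and $st$ is an edge.
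\end{proof}

Given a vertex order, say that two vertices $r<s$ \emph{conflict} if some $t>s$ is adjacent to $r$ but not to $s$. Such a vertex $t$ is a \emph{witness}. A layout is consistent exactly when no two classmates conflict. The next lemma is due to Bonomo and de Estrada~\cite{BE}.

\begin{lemma}\label{lem:dilworth}
In every vertex order of a graph $G$, there are $\thin(G)$ pairwise conflicting vertices.
\end{lemma}
\begin{proof}
The relation ``$r<s$ and $r,s$ do not conflict'' is transitive, and every partition into chains of this relation gives a consistent layout. The statement follows from Dilworth's theorem.
\end{proof}

An order of $G\circ H$ may interleave the copies of $H$ arbitrarily. As in Lemma~\ref{lem:double}, we extract an order of $G$ by choosing an anchor in each copy.

\begin{lemma}\label{lem:lower}
If $\thin(H)\ge 2$, then $\thin(G\circ H)\ge\thin(G)\cdot(\thin(H)-1)$.
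\end{lemma}
\begin{proof}
Fix any order of $G\circ H$. For each $v\in V(G)$, apply Lemma~\ref{lem:dilworth} to $H_v$ to find $\thin(H)$ pairwise conflicting vertices, with witnesses in $H_v$. Discard the first of them and call the remaining set $X_v$. Let the anchor $\alpha_v$ be the last vertex of $X_v$. The conflicts with the discarded vertex and with the anchor show, respectively, that
\begin{itemize}
\item[(a)] every vertex of $X_v$ has a later non-neighbor in $H_v$, and
\item[(b)] every vertex of $X_v\setminus\{\alpha_v\}$ has a neighbor in $H_v$ that comes after $\alpha_v$.
\end{itemize}
Sort $V(G)$ by anchors, and let $K$ be a set of $\thin(G)$ pairwise conflicting vertices of $G$ in this order. It suffices to show that the vertices of $\bigcup_{v\in K}X_v$ pairwise conflict in $G\circ H$.

This holds within each $X_v$. Let $u<v$ be vertices of $K$ with witness $w$, and let $a\in X_u$ and $b\in X_v$. If $a<b$, then $\alpha_w$ is a witness for $a$ and $b$. Now assume that $b<a$. If $uv\in E(G)$, then the non-neighbor of $a$ given by (a) is adjacent to $b$, and so is a witness. If $uv\notin E(G)$, note that $b<a\le\alpha_u<\alpha_v$. So (b) applies to $b$, and the neighbor it gives comes after $a$ and is not adjacent to $a$. It is therefore a witness.
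\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Given a rectilinear formula $\varphi$, let $G_1$ be the graph of Proposition~\ref{prop:ind} for $k=4$, and let $G_{j+1}=G_1\circ G_j$. For fixed $j$, the graph $G_j$ can be built in polynomial time.

If $\varphi$ is satisfiable, then $\thin(G_j)\le 4^j$ by Lemma~\ref{lem:upper}. Otherwise $\thin(G_1)\ge 5$, and Lemma~\ref{lem:lower} gives $\thin(G_{j+1})\ge 5(\thin(G_j)-1)$. By induction,
\[
\thin(G_j)\ \ge\ \frac{3\cdot 5^j+5}{4}\ >\ \frac34\cdot 5^j .
\]
This proves the first statement.

Suppose that some algorithm finds a consistent layout with at most $ck^{1.16}$ classes for every $k$-thin graph, in time polynomial for each fixed $k$. Since $4^{1.16}<5$, we can fix $j$ with $c\cdot 4^{1.16j}\le\frac34\cdot 5^j$. Run the algorithm on $G_j$ with $k=4^j$, and stop it when its time bound for this $k$ is reached. It outputs a consistent layout with at most $\frac34\cdot 5^j$ classes if and only if $\varphi$ is satisfiable. By Theorem~\ref{thm:dbk}, this implies $\mathrm{P}=\mathrm{NP}$.
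\end{proof}

\section{Conclusion}

Unless $\mathrm{P}=\mathrm{NP}$, the class of $k$-thin graphs can be recognized in polynomial time only for $k=1$. Neither prescribing the partition nor allowing a constant-factor loss leads to an XP algorithm.

For proper thinness, our result excludes an exact XP algorithm, but it does not decide the cases $2\le k\le 5$. We also do not know whether a strongly consistent order can be found in polynomial time for a prescribed partition into a fixed number of classes. Our reduction does not address this, since it relies on the vertices $z_i$ choosing their class.

Finally, Theorem~\ref{thm:approx} excludes a guarantee of $O(k^{1.16})$ classes, but not larger ones. Is there a function $f$ and an XP algorithm that finds a consistent layout with at most $f(k)$ classes for every $k$-thin graph?

\end{document}
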